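\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\wa}{e^{it\sqrt{-\Delta}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\pp}{\mathbf p}
\newcommand{\bb}{\mathbf b}

\title[Circular averages and fractal local smoothing]{Sharp estimates for circular averages and local smoothing relative to fractal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to its boundary, the range of $L^p$--$L^q$ estimates for circular averages relative to $\alpha$-dimensional measures for every $1<\alpha\le 3$. This proves a conjecture of Ham, Ko, and Lee, who settled the case $\alpha\ge 3-\sqrt3$. We deduce it from their stronger conjecture on local smoothing for the planar wave operator relative to fractal measures, which we prove for all $\alpha$. The main new ingredient is an incidence estimate for light planks, derived from the Furstenberg set theorem of Ren and Wang.
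\end{abstract}

\maketitle

\section{Introduction}
For $x\in\R^2$ and $t\in I:=(1,2)$, let
\[
\mathcal Af(x,t)=\int_{\mathbb S^1}f(x-ty)\,d\sigma(y),
\]
where $\sigma$ is the rotation invariant probability measure on the circle. We are concerned with the size of $\mathcal Af$ on families of circles of fractional dimension.

There are two classical cases. Bourgain \cite{B} proved that $f\mapsto\sup_t|\mathcal Af(\cdot,t)|$ is bounded on $L^p$ for $p>2$, and the $L^p$--$L^q$ bounds for this operator were found by Schlag \cite{S}, Schlag and Sogge \cite{SS}, and Lee \cite{L}. Wolff \cite{W1} took the supremum over the centers instead, and proved an $L^3$ estimate with an arbitrarily small loss of derivatives. After linearization, these are estimates on families of circles of dimension two and one, respectively. Ham, Ko, and Lee \cite{HKL} studied the problem for families of any dimension.

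\begin{defn}
For a non-negative Borel measure $\nu$ on $\R^n$, put
\[
\langle\nu\rangle_\alpha=\sup_{z\in\R^n,\,r>0}r^{-\alpha}\nu(B(z,r)).
\]
We write $\nu\in\mathfrak C^n(\alpha)$ if this quantity is finite.
\end{defn}

The estimate in question is
\begin{equation}\label{avr}
\|\mathcal Af\|_{L^q(\R^2\times I;\,d\nu)}\le C\langle\nu\rangle_\alpha^{\frac1q}\|f\|_{L^p(\R^2)},\qquad \nu\in\mathfrak C^3(\alpha),
\end{equation}
with $C$ independent of $\nu$.

\subsection*{The circular average}
For $1<\alpha\le3$, let $\mathcal P_2(\alpha)$ be the set of $(1/p,1/q)\in[0,1]^2$ which satisfy $1/q\le 1/p<\alpha/q$ and
\[
\begin{cases}
\frac3p<1+\frac{\alpha-1}q, & 1<\alpha\le2,\\[2pt]
\frac3p<1+\frac{2\alpha-3}q\ \text{ and }\ \frac2p<1+\frac{\alpha-2}q, & 2<\alpha\le3.
\end{cases}
\]
It is shown in \cite{HKL} that \eqref{avr} is false outside the closure of $\mathcal P_2(\alpha)$, and it is conjectured there that \eqref{avr} is true on $\mathcal P_2(\alpha)$. The main theorem of that paper gives \eqref{avr} under the extra condition $p>(6-2\alpha)/\alpha$, which is no restriction when $\alpha\ge3-\sqrt3$. Chang, Dosidis, and Kim \cite[Theorem 1.13]{CDK} later obtained the case $p=q>3$ for all $\alpha>1$, using a theorem of Pramanik, Yang, and Zahl \cite{PYZ}. The conjecture remained open for $1<\alpha<3-\sqrt3$; see Pang and Wang \cite{PW} for a recent account. We prove it in full.

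\begin{thm}\label{thm:avr}
Let $1<\alpha\le3$. Then \eqref{avr} holds for all $(1/p,1/q)\in\mathcal P_2(\alpha)$.
\end{thm}

\begin{cor}\label{cor:max}
Let $1<\alpha\le2$, $\mu\in\mathfrak C^2(\alpha)$, and $(1/p,1/q)\in\mathcal P_2(\alpha)$. Then
\[
\big\|\sup_{t\in I}|\mathcal Af(\cdot,t)|\big\|_{L^q(d\mu)}\le C\langle\mu\rangle_\alpha^{\frac1q}\|f\|_{L^p(\R^2)}.
\]
\end{cor}

On the diagonal, the range is $p>4-\alpha$. As pointed out in \cite[Section 1.2]{CDK}, this also yields the essentially sharp range for the uncentered circular maximal operators considered there.

\subsubsection*{Local smoothing relative to fractal measures}
Theorem \ref{thm:avr} comes from the estimate
\begin{equation}\label{LS}
\|\wa f\|_{L^q(\R^2\times I;\,d\nu)}\le C\langle\nu\rangle_\alpha^{\frac1q}\|(1-\Delta)^{\frac\gamma2}f\|_{L^p(\R^2)},\qquad\nu\in\mathfrak C^3(\alpha).
\end{equation}
Put $\kappa(\alpha)=\min\{2\alpha,\alpha+1,3\}$. By the examples in \cite[Section 2]{HKL}, \eqref{LS} requires
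\begin{equation}\label{nec}
\gamma\ge\max\Big\{\frac12+\frac1p-\frac\alpha q,\ \frac3{2p}+\frac{\kappa(\alpha)-2\alpha}{2q}\Big\}.
\end{equation}
The first term dominates when $1/p+\kappa(\alpha)/q\le1$. Ham, Ko, and Lee conjectured that it is then the correct threshold for $p\le q$, and they proved this when, in addition, $\frac1q\le\min\{\frac1{3p}+\frac16,\frac2{3p'}\}$. For $\alpha\ge2$ the conjecture follows from the theorem of Guth, Wang, and Zhang \cite{GWZ}. The case $\alpha=1$ is treated in \cite{CDK}, and the estimates with $p=2$ in \cite{E,CHL}. Our main result is this second conjecture.

\begin{thm}\label{thm:LS}
Let $0<\alpha\le3$, $1\le p\le q\le\infty$, and $\frac1p+\frac{\kappa(\alpha)}q\le1$. Then \eqref{LS} holds for every $\gamma>\frac12+\frac1p-\frac\alpha q$.
\end{thm}

The essential case is $1<\alpha<2$ and $p=q=2+\alpha$. It joins Wolff's $L^3$ theorem to the $L^4$ local smoothing estimate. The range $\alpha<1$ is easier and is included for completeness. We do not treat the endpoint value of $\gamma$, the remaining boundary of $\mathcal P_2(\alpha)$, or higher dimensions.

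\subsubsection*{The method}
Let $X$ be an $\alpha$-dimensional set of unit cubes in a ball of radius $R$, where $1\le\alpha\le2$. We show that, once a small set of directions is discarded at each cube, a typical cube shares a $1\times R^{1/2}\times R$ light plank with at most $R^{\alpha/2+\epsilon}$ others. To prove this, we compare a plank with boxes which are closer to a tube or to a slab. Each of these poses a planar problem, to which the theorem of Ren and Wang \cite{RW} applies. The count gives an $L^2$ estimate for the directions which are kept. The discarded directions are handled by Lorentz rescaling and induction on scales, as in \cite{W2,HKL}.

Several other ideas are borrowed. Splitting off heavy directions before proving an $L^2$ bound is due to Guth, Iosevich, Ou, and Wang \cite{GIOW}. Scale decompositions adapted to a branching function come from \cite{KS,OS}, submodular inequalities were used for projection problems by B\'enard and He \cite{BH}, and Furstenberg estimates were applied to oscillatory integrals by Wang and Wu \cite{WW}. For earlier counts of light planks, see \cite{O,MO}.

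\subsubsection*{Organization of the paper}
Section \ref{Sec:2} contains the incidence estimates. In Section \ref{Sec:3} we use them to prove a weighted bound for the cone multiplier. The results stated above are deduced in Section \ref{Sec:4}.

\section{Incidence estimates for light planks}\label{Sec:2}

The aim of this section is Proposition \ref{main-inc} and its two consequences, Propositions \ref{count} and \ref{weights}. We identify $x=(x_0,x_1,x_2)\in\R^3$ with the polynomial
\[
P_x(\theta)=x_0+x_1\theta+x_2\theta^2/2 .
\]
For a dyadic interval $J\subset[-1,1)$ with left endpoint $\theta_J$, let
\[
L_Jx=\big(P_x(\theta_J),\,|J|P_x'(\theta_J),\,|J|^2P_x''\big),
\]
so that $P_{L_Jx}(\theta)=P_x(\theta_J+|J|\theta)$. This is the Lorentz rescaling associated with $J$.

\subsection{Entropy and configurations}
We let $\lambda\to\infty$ along a sequence. All random variables depend on $\lambda$ and take $\lambda^{O(1)}$ values. We write $\pp(Y)$ for the probability of the value taken by $Y$, and $\pp(Y|Z)=\pp(Y,Z)/\pp(Z)$. We call $Y$ \emph{flat}, with entropy $H(Y)$, if it takes at most $\lambda^{H(Y)+o(1)}$ values, each with probability at most $\lambda^{-H(Y)+o(1)}$. We use three standard facts.

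\smallskip
(E1) Suppose we are given countably many variables and an event of probability $\lambda^{-o(1)}$. Along a subsequence, there are numbers $H(Y)$ and a subevent $E$ of probability $\lambda^{-o(1)}$ on which $\pp(Y)=\lambda^{-H(Y)+o(1)}$ for each of the variables. To see this, pigeonhole the dyadic size of $\pp(Y)$ for a slowly growing number of them. Conditioned on $E$, each $Y$ is flat with entropy $H(Y)$. Variables which were already flat keep their entropy. We may therefore assume that all variables and tuples which occur below are flat.

(E2) If $Y$ is flat, then $\pp(Y)=\lambda^{-H(Y)+o(1)}$ outside an event of probability $o(1)$. Hence $H(Y)$ is the limit of the Shannon entropy to base $\lambda$, and $H(Y|Z):=H(Y,Z)-H(Z)$ obeys the usual rules. Moreover, entropies are exponents of cardinalities. After we discard an event of probability $o(1)$, the variable $Z$ takes $\lambda^{H(Z)+o(1)}$ values, and given any of them $Y$ takes $\lambda^{H(Y|Z)+o(1)}$ values. In both cases the distribution is uniform up to factors $\lambda^{o(1)}$.

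(E3) In particular, we may \emph{fix a typical value} of $Z$. This replaces every $H(Y)$ by $H(Y|Z)$.
\smallskip

The word ``determines'' will mean ``determines up to $O(1)$ possibilities''.

\begin{defn}
A \emph{configuration} is a random pair $(x,\theta)\in\R^3\times[-1,1)$. For $w\ge0$, let $\theta_w$ be the left endpoint of the dyadic interval of length $\sim\lambda^{-w}$ containing $\theta$. For $c=(c_0,c_1,c_2)$ with $c_0\le c_1\le c_2$, put $w=w(c)=\max\{c_1-c_0,c_2-c_1\}$ and define the \emph{cell}
\[
[c]=\big(\theta_w,\ \lfloor\lambda^{-c_0}P_x(\theta_w)\rfloor,\ \lfloor\lambda^{-c_1}P_x'(\theta_w)\rfloor,\ \lfloor\lambda^{-c_2}P_x''\rfloor\big).
\]
We call $c$ a \emph{plank} if $c_1-c_0=c_2-c_1$, and we set
\[
N(c)=H(x\,|\,[c]),\qquad N_a(r)=N(r,r+a,r+2a),\qquad T(w)=H(\theta_w|x).
\]
\end{defn}

Thus $\lambda^{N_0(r)}$ is the number of points in a ball of radius $\lambda^r$, and $\lambda^{N_1(0)}$ is the number of points in a $1\times\lambda\times\lambda^2$ light plank. Each point carries $\lambda^{T(w)}$ directions at resolution $\lambda^{-w}$.

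By Taylor's formula, $[c]$ determines $[c']$ if $c\le c'$ coordinatewise and $w(c)\ge w(c')$. Cells whose parameters differ by $\epsilon$ determine each other up to $\lambda^{O(\epsilon)}$ possibilities. So flatness for rational parameters implies flatness for all parameters, and $N$ is Lipschitz. The function $T$ is nondecreasing and $1$-Lipschitz, with $T(0)=0$.

\begin{prop}\label{main-inc}
Let $h:[0,2]\to\R$ be nondecreasing and $1$-Lipschitz. Suppose that $N_0(r)\le r+h(r)$ for $0\le r\le2$, and that $T(w)>0$ for all $w>0$. Then
\[
N_1(0)+T(1)\le1+\max_{0\le z\le1-T(1)}\frac{h(1-z)+h(1+z)}2 .
\]
\end{prop}

The proof uses two operations on configurations.

\subsubsection*{Rescaling}
Let $a,r\ge0$ and $t>0$. Fix a typical value of $\theta_a$, and let $J$ be the corresponding interval. With $\lambda^t$ in place of $\lambda$, the pair $(\lambda^{-r}L_Jx,(\theta-\theta_J)/|J|)$ is a configuration. Its functions $\widetilde N,\widetilde T$ satisfy
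\begin{equation}\label{rescale}
t\widetilde N_w(s)=N_{a+tw}(r+ts),\qquad t\widetilde T(w)=T(a+tw)-T(a).
\end{equation}

\subsubsection*{Rounding}
Let $x^r$ be the corner of the grid cube of side $\lambda^r$ containing $x$, and let $N^r,T^r$ be the functions of the configuration $(x^r,\theta)$. For $c_0\ge r$ the cells $[c]$ of the two configurations determine each other. Hence, for $s\ge r$, $c_0\ge r$, and $w\le w'$,
\begin{equation}\label{round}
\begin{gathered}
N_0^r(s)=N_0(s)-N_0(r),\qquad N(c)\le N_0(r)+N^r(c),\\
T^r(w')-T^r(w)=H(\theta_{w'}|\theta_w,x^r)\ge T(w')-T(w).
\end{gathered}
\end{equation}
For $0\le r\le2$, put $c^-=(0,\min\{1,r\},r)$ and $c^+=(r,\max\{1,r\},2)$. The cell $[0,1,2]$ determines $[c^+]$, and together with $x^r$ it determines $[c^-]$. The chain rule gives
\begin{equation}\label{split}
N_1(0)\le N(c^-)+N^r(c^+).
\end{equation}

\subsection{The planar estimate}
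Fix $0<\tau\le1$ and put $g(t)=\min\{t,(t+\tau)/2,1\}$. A family of $\delta$-squares is a $(\delta,t,C)$-set if each ball of radius $r\ge\delta$ meets at most a proportion $Cr^t$ of them. For $\delta$-tubes through a given square, the same definition is applied to the slopes.

\begin{thm}[Ren and Wang {\cite[Theorem 4.1]{RW}}]\label{RW}
For $0<t\le2$ and $\epsilon>0$ there is $\eta>0$ such that the following holds for small dyadic $\delta$. Let $\mathcal P$ be a $(\delta,t,\delta^{-\eta})$-set of dyadic $\delta$-squares in $[0,1)^2$. For each $Q\in\mathcal P$, let $\mathcal T(Q)$ be a $(\delta,\tau,\delta^{-\eta})$-set of $\sim M$ dyadic $\delta$-tubes meeting $Q$. Then $\#\bigcup_Q\mathcal T(Q)\gtrsim_\epsilon M\delta^{-g(t)+\epsilon}$.
\end{thm}

We need a version with no assumption on the points. Call $(b,b')$ \emph{admissible} if
\[
b\le1,\qquad b'\ge0,\qquad b-b'\le\tau .
\]
With $t=b+b'$, this says that $b'\ge t-g(t)$.

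\begin{lem}\label{planar}
Let $l>0$, and let $z=(z',z'')\in\R^2$ and $\theta\in[-1,1)$ be random. Let $Z_s$ be the grid square of side $\lambda^s$ containing $z$, and let $L=(\theta_l,Z_l,\lfloor z'+\theta_lz''\rfloor)$. Suppose that $H(\theta_s|Z_0)\ge\tau s$ for $0\le s\le l$. If $(b,b')$ is admissible, then
\[
H(Z_0|L)\le\max_{0\le s\le l}\big(H(Z_0|Z_s)-(b+b')s\big)+b'l .
\]
\end{lem}

\begin{proof}
The function $n(s)=H(Z_0|Z_s)$ is nondecreasing and $2$-Lipschitz. Let $0\le s<s'\le l$, and suppose that $n(s')-n(s'')\ge t(s'-s'')$ for all $s''\in[s,s']$. We claim that
\begin{equation}\label{piece}
H(Z_s|Z_{s'},L)\le n(s')-n(s)-g(t)(s'-s).
\end{equation}
This is trivial if $t\le0$. Otherwise fix a typical $Z_{s'}$, dilate it to the unit square, and let $\delta\sim\lambda^{s-s'}$. By (E2), the typical values of $Z_s$ form a $(\delta,t,\lambda^{o(1)})$-set. Since $H(\theta_w|Z_s)\ge\tau w$, each of them carries a $(\delta,\tau,\lambda^{o(1)})$-set of $\lambda^{m+o(1)}$ slopes, where $m=H(\theta_{s'-s}|Z_s)$. After pigeonholing, these numbers of slopes are comparable. Let $L'$ be the $\delta$-tube through $Z_s$ along which $z'+\theta_{s'-s}z''$ is constant. Theorem \ref{RW} gives $H(L')\ge m+g(t)(s'-s)$. Now $L$ determines $L'$, and $H(Z_s|L')=n(s')-n(s)+m-H(L')$. This proves \eqref{piece}.

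Choose $t_0<\dots<t_K$ with gaps at most $\epsilon$, such that $t_0<0$, $t_K>2$, and $t_i=b+b'$ for some $i$. Let $s_j$ maximize $n(s)-t_js$ on $[0,l]$. Then $l=s_0\ge\dots\ge s_K=0$, and \eqref{piece} applies on $[s_{j+1},s_j]$ with $t=t_j$. Also, $n(s_j)-n(s_{j+1})\le t_{j+1}(s_j-s_{j+1})$. We sum \eqref{piece} over $j$ by the chain rule, noting that $g(t)$ and $t-g(t)$ are nondecreasing. The terms with $j\ge i$ contribute at most
\[
n(s_i)-g(t_i)s_i\le n(s_i)-t_is_i+b's_i,
\]
and the others at most $(b'+\epsilon)(l-s_i)$. Let $\epsilon\to0$.
\end{proof}

\subsection{Directions which branch at every scale}
We call a configuration \emph{$\tau$-branching} if $T(w')-T(w)\ge\tau(w'-w)$ for $0\le w\le w'\le1$. This property is preserved by rounding, and by rescaling with $a+t\le1$. The next lemma is a maximum principle which reduces all cells to planks.

\begin{lem}\label{maxp}
Consider a $\tau$-branching configuration, a vector $\bb=(b_0,b_1,b_2)$, and $c$ with $w(c)\le1$. Put $u=c_1-c_0$ and $v=c_2-c_1$. Suppose that $u\le v$ and $(b_1,b_2)$ is admissible, or that $u\ge v$ and $(b_0,b_1)$ is admissible. Then there is a plank $c'$ with $c_0\le c_0'\le c_2'\le c_2$ such that
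\[
N(c)-\bb\cdot c\le N(c')-\bb\cdot c' .
\]
\end{lem}

\begin{proof}
Put $w=(u+v)/2$ and $l=|u-v|/2$, and assume $l>0$. Fix a typical $\theta_w$, with interval $J$, and put $\tilde\theta=(\theta-\theta_w)/|J|$.

If $u<v$, we also fix a typical $\lfloor\lambda^{-c_0}P_x(\theta_w)\rfloor$, and set
\[
z=\lambda^{-c_1}\big(P_x'(\theta_w),\,|J|P_x''\big),\qquad c^s=(c_0,\,c_1+s,\,c_2-l+s).
\]
If $u>v$, we instead fix a typical $\lfloor\lambda^{-c_2}P_x''\rfloor$, and set
\[
z=\lambda^{-c_0}\big(P_x(\theta_w),\,|J|P_x'(\theta_w)\big),\qquad c^s=(c_0+s,\,c_1-l+s,\,c_2).
\]
In both cases $w(c^s)=w$ for $0\le s\le l$, and $[c^s]$ amounts to the fixed data together with $Z_s$. The cell $[c]$ determines $[c^l]$. By Taylor's formula at $\theta_w$, it also determines the variable $L$ of Lemma \ref{planar} for $(z,\tilde\theta)$. In the second case we use here that the quadratic term is known up to $O(\lambda^{c_2-2w})=O(\lambda^{c_0})$. Finally,
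\[
H(\tilde\theta_s|Z_0)\ge T(w+s)-T(w)\ge\tau s,\qquad H(Z_0|Z_s)=N(c^s)-N(c^0).
\]
Since $N(c)\le N(c^0)+H(Z_0|L)$, Lemma \ref{planar} gives $s\in[0,l]$ with
\[
N(c)-\bb\cdot c\le N(c^s)-\bb\cdot c^s .
\]
Passing from $c$ to $c^s$ at least halves $|u-v|$. It does not reverse the sign of $u-v$ or enlarge the interval $[c_0,c_2]$. We iterate and take a limit point.
\end{proof}

\begin{prop}\label{branching}
For a $\tau$-branching configuration and $1\le\sigma\le2$,
\[
N_1(0)\le\max_{0\le r\le2}\big(N_0(r)-\sigma r\big)+\sigma-\tau .
\]
\end{prop}

\begin{proof}
We may assume $\tau<1$. For $0\le\sigma\le3$, let $G(\sigma)$ be the supremum of
\[
N_1(0)-\max_{0\le r\le2}(N_0(r)-\sigma r)
\]
over all $\tau$-branching configurations. Then $G$ is Lipschitz. Since $N_1(0)\le N_0(2)$ and $N_1(0)\le N_0(0)+3$, we have $G(0)\le0$ and $G(3)\le3$. By \eqref{rescale},
\begin{equation}\label{Gstep}
N_{a+t}(r)\le\max_{0\le s\le2t}\big(N_a(r+s)-\sigma s\big)+tG(\sigma),\qquad a+t\le1 .
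\end{equation}
For $i=0,1,2$, put
\[
\varrho_i=\tau\min\{1,(\sigma-i)_+\}+(1-\tau)\sigma/3,\qquad G_0(\sigma)=\varrho_1+2\varrho_2 .
\]
The numbers $\varrho_i$ have sum $\sigma$, and both $(\varrho_0,\varrho_1)$ and $(\varrho_1,\varrho_2)$ are admissible. The function $G_0$ has slopes $1-\tau$, $1$, and $1+\tau$. It satisfies $G_0(0)=0$, $G_0(3)=3$, and $G_0(\sigma)=\sigma-\tau$ on $[1,2]$. We show that $G\le G_0$.

Suppose that $G-G_0$ has a positive maximum $6e$, attained at $\sigma$. Then $0<\sigma<3$. Write $G=G(\sigma)$, fix $0<d\le\min\{e,\varrho_1/2,\sigma,3-\sigma\}$, and set
\[
\bb=(\varrho_0-3e,\ \varrho_1,\ \varrho_2+3e),\qquad\bb'=\bb+d(1,-2,1).
\]
The pairs $(b_1,b_2)$ and $(b_0',b_1')$ are admissible. For a plank $c=(r,r+a,r+2a)$, we have $\bb\cdot c=\bb'\cdot c=\sigma r+Ga$.

Take a $\tau$-branching configuration with
\begin{equation}\label{extremal}
N_1(0)\ge C+G-\epsilon,\qquad C:=\max_{0\le r\le2}(N_0(r)-\sigma r).
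\end{equation}
For $0\le r\le2$, we apply Lemma \ref{maxp} and then \eqref{Gstep} with $a=0$, first to $(x,\theta)$ and then to $(x^r,\theta)$. In view of \eqref{round}, we get
\[
N(c^-)\le C+\bb'\cdot c^-,\qquad N^r(c^+)\le C-N_0(r)+\bb\cdot c^+ .
\]
Note that $c^-+c^+=(r,r+1,r+2)$ and $(1,-2,1)\cdot c^-=-\min\{r,2-r\}$. So \eqref{split} and \eqref{extremal} give
\begin{equation}\label{dip}
N_0(r)\le C+\epsilon+\sigma r-d\min\{r,2-r\},\qquad0\le r\le2 .
\end{equation}

We now show that \eqref{dip} is incompatible with \eqref{extremal}. Let $0\le r\le1$. The right side of \eqref{dip} is convex, so on $[r,r+1]$ it lies below its chord, whose slope is $\sigma_r=\sigma+d(2r-1)$. By the choice of $\sigma$,
\[
G(\sigma_r)-G\le G_0(\sigma_r)-G_0(\sigma)\le d(2r-1)+\tau d .
\]
Hence \eqref{Gstep}, used with $\sigma_r$, yields
\[
N_{1/2}(r)-\sigma r\le C+\epsilon-dr+\tfrac12G(\sigma_r)\le C+\epsilon+\tfrac12G-\tfrac12(1-\tau)d .
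\]
Applying \eqref{Gstep} with $a=t=1/2$, we obtain $N_1(0)\le C+G+\epsilon-(1-\tau)d/2$. This contradicts \eqref{extremal} for small $\epsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{main-inc}}
In a general configuration, we treat the scales at which the directions branch separately from those at which they do not.

\begin{lem}\label{blowup}
Let $0<a<1$ and $\epsilon>0$, and suppose that $T'(a)$ exists and is positive. If $t>0$ is small enough, then for all $r\ge0$ and $1\le\sigma\le2$,
\[
N_a(r)+T(a)-T(a-t)\le\max_{0\le s\le2t}\big(N_{a-t}(r+s)-\sigma(s-t)\big)+\epsilon t .
\]
\end{lem}

\begin{proof}
Suppose this fails for $(t_j,r_j,\sigma_j)$ with $t_j\to0$, and put $\tau=T'(a)$. By \eqref{rescale}, we get configurations for which
\[
N_1(0)\ge\max_{0\le s\le2}(N_0(s)-\sigma_js)+\sigma_j-\tau+\epsilon/2
\]
and $T(w')-T(w)\ge\tau(w'-w)-\epsilon_j$ for $0\le w\le w'\le1$, where $\epsilon_j\to0$. By \eqref{round}, both properties survive if we fix a typical $x^2$ and replace $(x,\theta)$ by $(x^0,\theta_1)$. Each configuration then takes $O(\lambda^7)$ values, in terms of its own parameter $\lambda$. Choose a sufficiently late term of the $j$th configuration, and pass to a subsequence along which $\sigma_j$ and the entropies converge. The result is a $\tau$-branching configuration which violates Proposition \ref{branching}.
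\end{proof}

\begin{lem}\label{trilinear}
If $T$ is not constant on any neighborhood of $a\ge0$, then for $r\ge0$ and $t>0$,
\[
N_{a+t}(r)\le\tfrac13\big(N_a(r)+N_a(r+t)+N_a(r+2t)\big).
\]
\end{lem}

\begin{proof}
By \eqref{rescale} and the continuity of $N$, it suffices to show that $T(\epsilon)>0$ implies $N_1(0)\le\frac13(N_0(0)+N_0(1)+N_0(2))+O(\epsilon)$. From \eqref{split} and \eqref{round},
\begin{equation}\label{three}
N_1(0)\le N_0(0)+N^0(0,1,1)+N^1(1,1,2).
\end{equation}
We use the trilinear Kakeya inequality \cite{BCT,G} in the form given in \cite{CV}: for a family $\mathcal U$ of tubes of unit width in $\R^3$ with directions $e_U$,
\[
\int\Big(\sum_{U_1,U_2,U_3\in\mathcal U}|\det(e_{U_1},e_{U_2},e_{U_3})|\,1_{U_1\cap U_2\cap U_3}\Big)^{1/2}\lesssim(\#\mathcal U)^{3/2}.
\]
Fix a typical $x^2$ and dilate by $\lambda^{-1}$. We suppress factors $\lambda^{o(1)}$. The values of $x^1$ give $n=\lambda^{N_0(2)-N_0(1)}$ unit cubes. The values of $[1,1,2]$ give a family $\mathcal U$ of tubes parallel to $(\theta_1^2/2,-\theta_1,1)$. Each cube carries $M=\lambda^{T^1(1)}$ tubes. Since $T^1(\epsilon)>0$, most triples of these have $\lambda^{-\epsilon}$-separated directions, and so have determinant $\gtrsim\lambda^{-3\epsilon}$. Hence $nM^{3/2}\le\lambda^{O(\epsilon)}(\#\mathcal U)^{3/2}$. As $\lambda^{N^1(1,1,2)}=nM/\#\mathcal U$, we get
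\[
N^1(1,1,2)\le\tfrac13(N_0(2)-N_0(1))+O(\epsilon).
\]
Next fix a typical $x^1$. Now there are $n=\lambda^{N_0(1)-N_0(0)}$ unit cubes, and the values of $[0,1,1]$ give a family $\mathcal U$ of slabs with normals $(1,\theta_1,\theta_1^2/2)$. Each cube carries $M=\lambda^{T^0(1)}$ slabs. Three slabs with separated directions share at most $\lambda^{O(\epsilon)}$ cubes, so $nM^3\le\lambda^{O(\epsilon)}(\#\mathcal U)^3$. Thus
\[
N^0(0,1,1)\le\tfrac23(N_0(1)-N_0(0))+O(\epsilon).
\]
We insert these two bounds into \eqref{three}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main-inc}]
By approximation we may assume that $h$ is smooth on $\R$, with $0\le h'\le1$ and $h''$ bounded. Let $E=\{a\in(0,1):T'(a)>0\}$, so that $|E|\ge T(1)$. By the Vitali covering theorem, $E$ is covered up to measure $\epsilon$ by finitely many disjoint intervals $[a-t,a]\subset[0,1]$, with $a\in E$ and $t\le\epsilon$, for which Lemma \ref{blowup} holds. We call the complementary intervals in $[0,1]$ gaps. Their total length is at most $1-T(1)+\epsilon$, and $T$ increases by at most $\epsilon$ on their union. Each gap begins at $0$ or at a point of $E$, so Lemma \ref{trilinear} applies to it.

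Let $a$ be a point of the resulting partition, and let $T^*(a)$ be the total increase of $T$ on the chosen intervals in $[0,a]$. Put $Z_a=\sum_i t_i\zeta_i$, where $t_i$ are the lengths of the gaps in $[0,a]$ and $\zeta_i$ are independent and uniform in $\{-1,0,1\}$. Set $h_a(r)=\mathbb E\,h(r+Z_a)$. We claim that
\[
N_a(r)\le r+a+h_a(r+a)-T^*(a)+O(\epsilon a),\qquad0\le r\le2-2a .
\]
For $a=0$ this is the hypothesis. It passes across a gap by Lemma \ref{trilinear}. It passes across a chosen interval $[a-t,a]$ by Lemma \ref{blowup} with $\sigma=1+h_a'(r+a)$, because $h_{a-t}=h_a$ and
\[
(s-t)+h_a(r+a+s-t)=h_a(r+a)+\sigma(s-t)+O(t^2).
\]
At $a=1$ we obtain $N_1(0)+T(1)\le1+\mathbb E\,h(1+Z_1)+O(\epsilon)$. Since $Z_1$ is symmetric and $|Z_1|\le1-T(1)+\epsilon$, the proposition follows.
\end{proof}

\subsection{Two consequences}
For dyadic $\lambda$, let $\Omega_\lambda$ be the set of dyadic intervals of length $\lambda^{-1}$ in $[-1,1)$.

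\begin{prop}\label{count}
For $0<\tau\le1$ and $\epsilon>0$ there are $\eta,\lambda_0>0$ with the following property. Let $\lambda\ge\lambda_0$ be dyadic, let $h$ be nondecreasing and $1$-Lipschitz on $[0,2]$, and put
\[
h^*=\max_{0\le z\le1-\tau}\tfrac12\big(h(1-z)+h(1+z)\big).
\]
Let $X\subset\mathbb Z^3$ be a finite set with at most $\lambda^{r+h(r)}$ points in any cube of side $\lambda^r$, $0\le r\le2$. Then there are families $\cB_x$, $x\in X$, of dyadic intervals of length at least $\lambda^{-1}$, such that $\sum_{J\in\cB_x}|J|^\tau\le\lambda^{-\eta}$ and the following holds for $K\ge1$. The number of $(x,x',\omega)\in X\times X\times\Omega_\lambda$ for which
\[
|L_\omega(x-x')|\le K\quad\text{and}\quad\omega\text{ lies in no interval of }\cB_x\cup\cB_{x'}
\]
is $O(K^3\lambda^{1+h^*+\epsilon}\#X)$.
\end{prop}

\begin{proof}
For $\mathcal G\subset X\times\Omega_\lambda$, let $\mu(\Pi)$ be the number of $(x,\omega)\in\mathcal G$ for which the cell $[0,1,2]$ of $(x,\theta_\omega)$ is $\Pi$. Put $\mathcal E(\mathcal G)=\sum_\Pi\mu(\Pi)^2$. By the Cauchy--Schwarz inequality, it suffices to arrange that the remaining pairs satisfy $\mathcal E\lesssim\lambda^{1+h^*+\epsilon}\#X$. A cell meets $O(1)$ grid cubes of side $\lambda^2$, so we may assume that $X$ lies in one such cube.

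We claim that the following holds for some $\eta$ and all large $\lambda$: if $\mathcal E(\mathcal G)>\lambda^{1+h^*+\epsilon}\#X$, then $\mathcal E$ can be halved by removing, at each $x$, intervals with $\sum|J|^\tau\le\lambda^{-2\eta}$. Since $\mathcal E\lesssim\lambda^4\#X$ always, $O(\log\lambda)$ applications of the claim finish the proof.

Suppose the claim fails along a sequence with $\eta\to0$ and $\lambda\to\infty$. The functions $h$ are then bounded, and we may assume that they converge uniformly. Choose $(x,\omega)\in\mathcal G$ with probability $\mu(\Pi)/\mathcal E$, where $\Pi$ is its cell, and put $\theta=\theta_\omega$. At each $x$, remove the maximal dyadic $J$ with $|J|\ge\lambda^{-1}$ and $\mathbb P(\theta\in J\,|\,x)\ge\lambda^{2\eta}|J|^\tau$. These satisfy $\sum|J|^\tau\le\lambda^{-2\eta}$. The set $\mathcal G'$ of remaining pairs has $\mathcal E(\mathcal G')\le\mathbb P(\mathcal G')\mathcal E(\mathcal G)$, so $\mathbb P(\mathcal G')>1/2$. Also, $\pp(x)\ge1/(4\#X)$ with probability at least $3/4$. So, with probability at least $1/4$,
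\[
\pp(\theta_w|x)\le\lambda^{-\tau w+o(1)}\quad(0\le w\le1),\qquad
\pp(x|\Pi)\,\pp(\theta|x)=\frac1{\mathcal E\,\pp(x)}\le\frac{4\#X}{\mathcal E}.
\]
By (E1) we get a configuration with $T(w)\ge\tau w$ on $[0,1]$, $N_0(r)\le r+h(r)$, and $N_1(0)+T(1)\ge1+h^*+\epsilon$. This contradicts Proposition \ref{main-inc}.
\end{proof}

We call a measure $\nu$ on $\R^3$ an \emph{$\alpha$-weight} if $\nu(B(x,r))\le r^\alpha$ for all $x$ and all $r\ge1$. We shall consider sets $X\subset\mathbb Z^3$ with
\begin{equation}\label{KT}
\#(X\cap B(x,r))\lesssim r^\alpha,\qquad x\in\R^3,\ r\ge1 .
\end{equation}

\begin{prop}\label{weights}
Let $1\le\alpha\le2$, $p=2+\alpha$, and let $\lambda\to\infty$ through dyadic numbers. Suppose that $X$ satisfies \eqref{KT} and $\#X\le\lambda^{O(1)}$. Suppose that each $\cB_x\subset\Omega_\lambda$, $x\in X$, has $O((\lambda|J'|)^{1/\alpha})$ elements inside any dyadic interval $J'$. Let $a_{x,J}\ge0$. Then, along a subsequence, there are measures $\nu_J$ on $X$ whose images under $L_J$ are $\alpha$-weights, such that
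\begin{equation}\label{wt}
\sum_{x\in X}\Big(\sum_{J\in\cB_x}a_{x,J}\Big)^p\le\lambda^{p-1+o(1)}\sum_{J\in\Omega_\lambda}\int a_{x,J}^p\,d\nu_J(x).
\end{equation}
\end{prop}

\begin{proof}
Let $A_x=\sum_{J\in\cB_x}a_{x,J}$. Choose $(x,J)$, $J\in\cB_x$, with probability proportional to $A_x^{p-1}a_{x,J}$. Put $\theta=\theta_J$ and let $E$ be the event given by (E1). Let $t$ be the largest number in $[0,1]$ with $T(t)=0$. The assumption on $\cB_x$ gives $\alpha T(1)\le1-t$.

A cell $[r,r+t,r+2t]$ is covered by $O(\lambda^t)$ balls of radius $\lambda^{r+t}$. So $N_t(r)\le\alpha r+(1+\alpha)t$ for $r\ge0$. If $t<1$, we rescale $[t,1]$ to $[0,1]$ and apply Proposition \ref{main-inc} with an affine $h$ of slope $\alpha-1$. In either case,
\[
N_1(r)\le\alpha r+(1+\alpha)t+\alpha(1-t)-T(1)\le\alpha r+(p-1)(1-T(1)).
\]
On $E$ we have $\pp(x\,|\,[r,r+1,r+2])=\lambda^{-N_1(r)+o(1)}$ for rational $r$, so such a cell contains at most $\lambda^{N_1(r)+o(1)}$ elements of $E$. Only a bounded range of $r$ matters. We may therefore let $\nu_J$ give mass $\lambda^{-(p-1)(1-T(1))-o(1)}$ to each $x$ with $(x,J)\in E$. On $E$ we also have $a_{x,J}/A_x=\pp(\theta|x)=\lambda^{-T(1)+o(1)}$. Hence
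\[
\sum_xA_x^p\le\lambda^{o(1)}\sum_{(x,J)\in E}A_x^{p-1}a_{x,J}\le\lambda^{(p-1)T(1)+o(1)}\sum_{(x,J)\in E}a_{x,J}^p,
\]
which is \eqref{wt}.
\end{proof}

\section{Weighted estimates for the cone multiplier}\label{Sec:3}

We write frequencies in $\R^3$ as $(\xi,\xi\theta,\xi\theta^2/2+s)$, so that their inner product with $x$ is $\xi P_x(\theta)+sx_2$. Fix smooth functions $\psi,\chi$ with values in $[0,1]$. Let $\psi$ be supported in $(1/2,4)$ and equal to $1$ on $[1,2]$, and let $\chi$ be supported in $(-3/4,3/4)$ and equal to $1$ on $[-1/2,1/2]$. For a power $R\ge1$ of $4$, let $S_R[m]$ be the Fourier multiplier operator with symbol $\psi(\xi)m(\theta)\chi(Rs)$, and put $S_R=S_R[\chi]$.

\begin{prop}\label{cone}
Let $1/2\le\alpha\le2$, $p=1+\kappa(\alpha)$, and $\beta>0$. Then for all $\alpha$-weights $\nu$,
\begin{equation}\label{cone-est}
\int|S_Rf|^p\,d\nu\lesssim R^{\frac p2-2+\beta}\|f\|_{L^p(\R^3)}^p .
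\end{equation}
\end{prop}

\subsection{An $L^2$ estimate after removing directions}
Let $R\to\infty$ along a sequence, and let $X\subset\mathbb Z^3\cap[0,R)^3$ satisfy \eqref{KT}. An \emph{$r$-cube} is a dyadic cube of side $R^r$, where side lengths are tacitly rounded to powers of $4$. We assume that there is a continuous function $\phi$ on $[0,1]$ such that, uniformly in $r$,
\begin{equation}\label{uniform}
\begin{gathered}
\text{$X$ meets at most $R^{-r-\phi(r)+o(1)}\#X$ of the $r$-cubes,}\\
\text{and each of them contains at most $R^{r+\phi(r)+o(1)}$ points of $X$.}
\end{gathered}
\end{equation}
By (E1), this holds after passing to a subsequence and to a subset of proportion $R^{-o(1)}$. We have $\phi(0)=0$ and $\phi(r)\le(\alpha-1)r$. Put $\Phi(r)=\max_{[0,r]}\phi$.

Fix $0<\tau\le1$. A \emph{pruning at level $\rho$} consists of a set $X'\subset X$ with $\#X'=(1-o(1))\#X$, and of lists $\cB_x$, $x\in X'$, of dyadic intervals of length at least $R^{-\rho/2}$. We require that, for some $\eta>0$ independent of $R$,
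\begin{equation}\label{content}
\sum_{J\in\cB_x,\ J\subset J'}|J|^\tau\lesssim\min\{R^{-\eta},|J'|^\tau\}\quad\text{for all dyadic }J'.
\end{equation}
The bound by $|J'|^\tau$ costs nothing. If a family of intervals of length at least $\delta$ has $\sum|J|^\tau\le R^{-\eta}$, cover it by dyadic intervals of length at least $\delta$ so as to minimize this sum. This \emph{optimal cover} satisfies \eqref{content}.

Let $\varphi_J$ be the rescaled copies of a fixed bump function, with values in $[0,1]$, equal to $1$ on $3J$ and supported in $5J$. Given a pruning and coefficients $c_x$, set
\[
m_x=\chi\prod_{J\in\cB_x}(1-\varphi_J),\qquad F_Q(\xi,\theta)=\sum_{x\in X'\cap Q}c_xm_x(\theta)e^{i\xi P_x(\theta)}.
\]
At any point, only $O(1)$ factors of each length are nontrivial. So a product over intervals of length at least $\delta$ has $j$th derivative $O(\delta^{-j})$. Norms and inner products of the $F_Q$ are taken in $L^2(\psi(\xi)\,d\xi d\theta)$.

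\subsubsection*{Induction quantity}
Let $\Lambda(\rho)$ be the infimum of the numbers $b$ for which there is a pruning at level $\rho$ such that
\[
\|F_Q\|^2\lesssim R^b\sum_{x\in X'\cap Q}|c_x|^2
\]
for all $\rho$-cubes $Q$ and all coefficients. Clearly $\Lambda(0)\le0$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{lip}
\Lambda(\rho')\le\Lambda(\rho)+3(\rho'-\rho),\qquad\rho\le\rho'.
\end{equation}

\begin{prop}\label{L2}
Let $k=1-2/p$, where $p=1+\kappa(\alpha)$. Suppose that $1<\alpha\le2$ and $\tau=1/\alpha$, or that $1/2\le\alpha\le1$ and $\tau$ is arbitrary. Then $\Lambda(1)\le k\Phi(1)$.
\end{prop}

We prove two bounds for $\Lambda$, both based on the following observation. Let $1\le D\le R$ and $|y|\lesssim D$, and let $\omega$ be a dyadic interval of length $\delta\ge D^{-1/2}$. Suppose that $a$ is supported in $3\omega$ and $|a^{(j)}|\lesssim(D\delta)^j$. Then $\iint e^{i\xi P_y(\theta)}\psi(\xi)a(\theta)\,d\xi d\theta=O(R^{-100})$ unless
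\begin{equation}\label{stat}
|P_y(\theta_\omega)|\lesssim R^\epsilon D\delta^2,\qquad|P_y'(\theta_\omega)|\lesssim R^\epsilon D\delta .
\end{equation}
Indeed, if the second condition fails we integrate by parts in $\theta$. If only the first fails, then $|P_y|\ge R^\epsilon$ on $3\omega$ and we integrate by parts in $\xi$.

\begin{lem}\label{base}
Let $0<\rho\le1$, and let $h\ge\phi$ be nondecreasing and $1$-Lipschitz on $[0,\rho]$. Then
\[
\Lambda(\rho)\le\bar h:=\max_{0\le z\le(1-\tau)\rho/2}\tfrac12\big(h(\rho/2-z)+h(\rho/2+z)\big).
\]
\end{lem}

\begin{proof}
Apply Proposition \ref{count} with $\lambda=R^{\rho/2}$, $K\sim R^\epsilon$, and the function $\frac2\rho h(\rho r/2)+\epsilon$. We prune with the optimal covers of the resulting families. Let $X'$ consist of the points which occur in at most $\lambda R^{\bar h+C\epsilon}$ of the triples. For a suitable constant $C$, we have $\#X'=(1-o(1))\#X$.

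Consider the inner product of $m_xe^{i\xi P_x}$ and $m_{x'}e^{i\xi P_{x'}}$, where $x,x'$ lie in the same $\rho$-cube. Split it by a smooth partition of unity subordinate to the intervals $3\omega$, $\omega\in\Omega_\lambda$. Each piece is $O(\lambda^{-1})$. By \eqref{stat} with $D=\lambda^2$, it is negligible unless $(x,x',\omega)$ is one of the triples. Schur's test gives $\Lambda(\rho)\le\bar h+C\epsilon$.
\end{proof}

\begin{lem}\label{step}
Let $0<r<\rho\le1$, $0\le\mu\le1$, and $b\ge0$. Suppose that $\phi(r+s)\le\phi(r)+\mu s+b$ for $0\le s\le\rho-r$. Then
\[
\Lambda(\rho)\le\Lambda(r)+b+\max_{0\le s\le\rho-r}\Big(\frac{\mu s}2-\Big(\tau-\frac12\Big)\min\{r,s\}\Big).
\]
\end{lem}

\begin{proof}
We start with a pruning at level $r$ which attains $\Lambda(r)+\epsilon$, and add intervals which depend only on the $r$-cube containing $x$. Let $\ell=R^r$. Let $\mathcal Q$ be the set of $r$-cubes with at least $R^{r+\phi(r)-\epsilon}$ points, and let $z_Q$ be their corners. The other cubes contain $o(\#X)$ points, and we discard them. For $s\le\rho-r$, a cube of side $\ell R^s$ contains at most $R^{(1+\mu)s+b+2\epsilon}$ of the points $z_Q$.

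For each dyadic $\lambda=R^{s/2}$ with $4\epsilon\le s\le\rho-r$, put
\[
D=\ell\lambda^2,\qquad\delta_1=R^{-\min\{r,s\}},\qquad\delta=\max\{\ell/D,D^{-1/2}\}=\delta_1^{1/2}\lambda^{-1}.
\]
Apply Proposition \ref{count} to $\{z_Q/\ell\}$, with an affine $h$ of slope $\mu$ and with $\tau r$ in place of $\tau$. Each of the resulting families $\cB_Q^\lambda$ has at most $\lambda^{\tau r}\le\ell^{\tau/2}$ members. We enlarge those which are shorter than $1/\ell$ to dyadic intervals of length $1/\ell$. Then $\sum|J|^\tau\le\lambda^{-\eta}+\ell^{-\tau/2}$.

Let $Q,Q'\in\mathcal Q$ satisfy $D/4<|z_Q-z_{Q'}|_\infty\le D$, and let $\omega$ be a dyadic interval of length $\delta$. Call $(Q,Q',\omega)$ \emph{active} if $\omega$ lies in no interval of $\cB_Q^\lambda\cup\cB_{Q'}^\lambda$, and $y=z_Q-z_{Q'}$ satisfies
\begin{equation}\label{active}
|P_y(\theta_\omega)|\lesssim R^\epsilon\ell,\qquad|P_y'(\theta_\omega)|\lesssim R^\epsilon D\delta .
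\end{equation}
Since $\delta\le\lambda^{-1}\le R^{-2\epsilon}$, this forces $|P_y''|\sim D$. So a pair is active for $O(R^\epsilon)$ intervals $\omega$. Moreover, the interval of $\Omega_\lambda$ containing $\omega$ gives a triple counted in Proposition \ref{count}, with $K\sim R^\epsilon$. Thus there are at most $\lambda^{1+\mu}R^{b+O(\epsilon)}\#\mathcal Q$ active triples. Let $W_Q=\sum1_{3\omega}$, summed over the active triples with first entry $Q$. By Chebyshev's inequality and \eqref{uniform}, we can discard cubes containing $o(\#X)$ points so that, for every $\lambda$ and every remaining $Q$,
\begin{equation}\label{mass}
\int W_Q\le R^{\mu s/2+b+O(\epsilon)}\delta_1^{1/2}.
\end{equation}

Call a dyadic interval $J$ of length $\delta_1$ \emph{heavy} for $Q$ if $\int_{3J}W_Q>R^\epsilon\delta_1^\tau\int W_Q$. The heavy intervals satisfy $\sum|J|^\tau\le3R^{-\epsilon}$. Either $\delta_1=1/\ell$, or $\delta_1=\delta\ge1/\ell$ and $W_Q$ is constant on dyadic intervals of length $\delta_1$. In both cases, for $\theta$ outside the heavy intervals,
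\begin{equation}\label{light}
\ell\int_{|\theta'-\theta|\le1/\ell}W_Q(\theta')\,d\theta'\lesssim R^\epsilon\delta_1^{\tau-1}\int W_Q .
\end{equation}

For each $Q$, collect the intervals of $\cB_Q^\lambda$ and the heavy intervals, for all $\lambda$. They have length at least $\max\{1/\ell,R^{-\rho/2}\}$. We append their optimal cover to $\cB_x$ for every $x\in Q$. This is a pruning at level $\rho$. It multiplies $F_Q$ by a function of $\theta$ with values in $[0,1]$, so we still have
\begin{equation}\label{old}
\|F_Q\|^2\lesssim R^{\Lambda(r)+\epsilon}\sum_{x\in Q}|c_x|^2 .
\end{equation}

For a $\rho$-cube $Q^*$, we expand $\|F_{Q^*}\|^2=\sum_{Q,Q'\subset Q^*}\langle F_Q,F_{Q'}\rangle$. The pairs at distance $O(\ell R^{4\epsilon})$ contribute at most $R^{O(\epsilon)}\sum\|F_Q\|^2$. For the pairs belonging to a given $\lambda$, we use a partition of unity at scale $\delta$. All removed intervals have length at least $1/\ell\ge1/(D\delta)$, so \eqref{stat} applies to $y=x-x'$ with $x\in Q$ and $x'\in Q'$. Since $D\delta^2\le\ell\le D\delta$, it implies \eqref{active}. So only the active triples matter. Up to a negligible error, these pairs contribute at most
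\[
\sum_{Q\subset Q^*}\int W_Q(\theta)e_Q(\theta)\,d\theta,\qquad e_Q(\theta):=\int|F_Q(\xi,\theta)|^2\psi(\xi)\,d\xi .
\]
The $j$th derivative in $\theta$ of $e^{-i\xi P_{z_Q}}F_Q$ is $O(\ell^j\sum_{x\in Q}|c_x|)$. Its Fourier transform in $\theta$ is therefore negligible beyond $R^\epsilon\ell$. Convolving with a reproducing kernel, we get
\[
e_Q(\theta)\lesssim R^\epsilon\ell\int_{|\theta'-\theta|\le1/\ell}e_Q(\theta')\,d\theta'+R^{-100}\sum_{x\in Q}|c_x|^2 .
\]
Now $e_Q$ vanishes on the heavy intervals. So Fubini's theorem, \eqref{light}, and \eqref{mass} give, again up to a negligible error,
\[
\int W_Qe_Q\le R^{\mu s/2+b+O(\epsilon)}\delta_1^{\tau-1/2}\|F_Q\|^2 .
\]
We sum over $Q$ and $\lambda$, and use \eqref{old}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{L2}]
If $\alpha\le1$, then $\Phi=0$ and we apply Lemma \ref{base} with $h=0$. Let $\alpha>1$. Then $k=\alpha/(2+\alpha)$, and
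\begin{equation}\label{identity}
\Big(\tau-\frac12\Big)k=\frac12-k=\frac{2-\alpha}{2(2+\alpha)} .
\end{equation}
Suppose that $\Lambda(1)>k\Phi(1)+2\epsilon$. Let $\rho$ be the infimum of the $r$ for which $\Lambda(r)>k\Phi(r)+\epsilon(1+r)$, and put $m=\Phi(\rho)$. By \eqref{lip},
\begin{equation}\label{first}
\Lambda(\rho)\ge km+\epsilon(1+\rho).
\end{equation}
In particular, $\rho>0$. Note that $0\le m\le\rho$. There are two cases.

\smallskip
\emph{Case 1: $\phi(r)\le\max\{km,\,m-\rho+r\}$ for all $r\le\rho$.} We use Lemma \ref{base} with
\[
h(r)=\min\big\{(\alpha-1)r,\ \max\{km,\,m-\rho+r\}\big\}.
\]
Let $0\le z\le(1-1/\alpha)\rho/2$. If $h(\rho/2+z)\le km$, then $h(\rho/2-z)\le km$ as well. Otherwise,
\[
h\Big(\frac\rho2-z\Big)+h\Big(\frac\rho2+z\Big)\le m-(2-\alpha)\Big(\frac\rho2-z\Big)\le m-\frac{2-\alpha}{2\alpha}\rho\le2km,
\]
by \eqref{identity} and $2\alpha\le2+\alpha$. So $\Lambda(\rho)\le km$, which contradicts \eqref{first}.

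\smallskip
\emph{Case 2: the inequality of Case 1 fails for some $r$.} Then the set $E=\{r<\rho:\phi(r)>km\}$ is nonempty, and
\[
\mu:=\inf_{r\in E}\frac{m-\phi(r)}{\rho-r}\in[0,1).
\]
Choose $r\in E$ for which the quotient is at most $\mu+\epsilon/2$. Moving $r$ to a point where $\phi$ is largest on $[0,r]$ does not increase the quotient, so we may assume $\phi(r)=\Phi(r)$. Clearly $r>0$. For $0\le s\le\rho-r$, we have
\[
\phi(r+s)\le\max\{km,\ m-\mu(\rho-r-s)\}\le\phi(r)+\mu s+\frac\epsilon2(\rho-r).
\]
Also $\mu s\le m-\phi(r)$. Hence $k\mu s\le km<\phi(r)\le r$, and so $k\mu s\le\min\{r,s\}$. By \eqref{identity},
\[
\frac{\mu s}2-\Big(\tau-\frac12\Big)\min\{r,s\}\le k\mu s\le k(m-\Phi(r)).
\]
Since $\Lambda(r)\le k\Phi(r)+\epsilon(1+r)$, Lemma \ref{step} gives $\Lambda(\rho)<km+\epsilon(1+\rho)$. This again contradicts \eqref{first}.
\end{proof}

\subsection{Proof of Proposition \ref{cone}}
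Let $\beta$ now denote the infimum of the exponents for which \eqref{cone-est} holds. The estimate is trivial for large exponents. We suppose that $\beta>0$ and derive a contradiction.

\subsubsection*{Reduction}
Since $S_Rf$ has bounded frequencies, $|S_Rf|^p$ is dominated on each unit cube by a weighted average of its translates, evaluated at the corner. So it suffices to consider weights on $\mathbb Z^3$. The kernel of $S_R$ is bounded and decays rapidly outside $B(0,R)$. At the cost of a factor $R^{o(1)}$, we may thus take $\nu$ to be supported in $[0,R)^3$, and pigeonhole the dyadic sizes of $\nu$, $|f|$, and $|S_Rf|$. Then $\nu$ gives mass $\sim c\le1$ to each point of some set. List these points so that those in any dyadic cube are consecutive, and keep every $\lceil1/c\rceil$th point, starting with the first. The resulting set satisfies \eqref{KT}.

Along a sequence $R\to\infty$, we therefore have sets $X\subset\mathbb Z^3\cap[0,R)^3$ satisfying \eqref{KT} and \eqref{uniform}, functions $f$ with $|f|\in\{0\}\cup[1/2,1]$, and numbers $A$ such that
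\begin{equation}\label{counter}
|S_Rf|\ge A\ \text{ on }X,\qquad A^p\#X\ge R^{\frac p2-2+\beta-o(1)}\|f\|_p^p .
\end{equation}
As $A\lesssim\|f\|_1\sim\|f\|_p^p$, it follows that $A\ge R^{-5}$.

Let $\tau=1/\alpha$ if $\alpha>1$, and $\tau=\min\{1,\beta/2\}$ if $\alpha\le1$. Fix $\epsilon$ much smaller than $\beta$, and write $\Phi=\Phi(1)$. By Proposition \ref{L2}, there is a pruning at level $1$ with exponent $k\Phi+\epsilon$. For $x\in X'$ we split
\[
S_Rf(x)=S_R[\chi-m_x]f(x)+S_R[m_x]f(x).
\]

\subsubsection*{The removed directions}
Order $\cB_x$ by decreasing length. Telescoping the product gives $\chi-m_x=\sum_{J\in\cB_x}\varphi_Jb_{x,J}$, where $b_{x,J}^{(j)}=O(|J|^{-j})$. In the coordinates given by $L_J$, the factor $b_{x,J}$ has bounded derivatives. Hence
\[
|S_R[\chi-m_x]f(x)|\lesssim\sum_{J\in\cB_x}a_{x,J},\qquad a_{x,J}:=\int\frac{|S_R[\varphi_J]f(x-L_J^{-1}y)|}{(1+|y|)^4}\,dy .
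\]
By \eqref{content}, the lengths $|J|=\lambda^{-1}$ satisfy $R^\eta\lesssim\lambda\le R^{1/2}$, and each interval occurs $O(1)$ times. At the cost of a power of $\log R$, we consider only the value of $\lambda$ which contributes most to the $\ell^p(X')$ norm.

If $\alpha>1$, then \eqref{content} allows us to use \eqref{wt}. If $\alpha\le1$, let $\nu_J$ be a small multiple of $\lambda^{-2\alpha}=\lambda^{1-p}$ times the counting measure on $X$. Its image under $L_J$ is an $\alpha$-weight. H\"older's inequality then gives \eqref{wt} with an extra factor $\lambda^{(p-1)\tau}\le\lambda^\beta$.

Let $f_J$ be a smooth frequency projection of $f$ to the $1\times\lambda^{-1}\times\lambda^{-2}$ piece of the cone over $J$, such that $S_R[\varphi_J]f=S_R[\varphi_J]f_J$. Interpolation between $L^2$ and $L^\infty$ gives $\sum_J\|f_J\|_p^p\lesssim\|f\|_p^p$. The map $L_J$ has determinant $\lambda^{-3}$. It transforms $S_R[\varphi_J]$ into $S_{R/\lambda^2}[\varphi_{[0,1)}]$. This operator is a sum of $O(1)$ copies of $S_{R/\lambda^2}$, translated in $\theta$ and composed with fixed smooth multipliers. By the definition of $\beta$ and Minkowski's inequality,
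\[
\int a_{x,J}^p\,d\nu_J(x)\le R^{o(1)}(R/\lambda^2)^{\frac p2-2+\beta}\lambda^{-3}\|f_J\|_p^p .
\]
We sum over $J$ and multiply by $\lambda^{p-1+\beta}$. This yields
\[
\sum_{x\in X'}|S_R[\chi-m_x]f(x)|^p\le\lambda^{-\beta}R^{\frac p2-2+\beta+o(1)}\|f\|_p^p .
\]
Since $\lambda\gtrsim R^\eta$, comparison with \eqref{counter} shows that $|S_R[m_x]f(x)|\ge A/2$ on a set $X''\subset X'$ with $\#X''=(1-o(1))\#X$.

\subsubsection*{The remaining directions}
For each $|s|\le1/R$, we apply the bound for $F_{[0,R)^3}$ with the coefficients $c_xe^{isx_2}$. Plancherel's theorem and duality give
\begin{equation}\label{good}
\sum_{x\in X'}|S_R[m_x]g(x)|^2\lesssim R^{k\Phi-1+\epsilon}\|g\|_2^2,\qquad g\in L^2(\R^3).
\end{equation}
We use this twice. Taking $g=f$, we get
\begin{equation}\label{global}
A^2\#X\lesssim R^{k\Phi-1+\epsilon}\|f\|_p^p .
\end{equation}

Next choose $r$ with $\phi(r)=\Phi$. By \eqref{uniform}, some $r$-cube $Q$ contains at least $R^{r+\Phi-o(1)}$ points of $X''$. The function $m_x$ is smooth at scale $R^{-1/2}$. So the kernel of $S_R[m_x]$ has $L^1$ norm $O(R^{-100})$ outside the union of the sets $\{|L_\omega y|\le R^\epsilon\}$, $\omega\in\Omega_{R^{1/2}}$. Since $(P_y')^2-2P_yP_y''=y_1^2-2y_0y_2$, for $x\in Q$ we may replace $f$ by its restriction to
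\[
V=z_Q+\{y:\ |y|\lesssim R^{1+\epsilon},\ |y_1^2-2y_0y_2|\lesssim R^{1+r+2\epsilon}\}.
\]
This set has measure $O(R^{2+r+3\epsilon})$, and $|f|\le1$. So \eqref{good} with $g=f1_V$ gives $R^{r+\Phi}A^2\le R^{k\Phi+1+r+O(\epsilon)}$, that is,
\[
A^2R^{(1-k)\Phi}\le R^{1+O(\epsilon)} .
\]
We raise this to the power $p/2-1=k/(1-k)$ and multiply by \eqref{global}. The powers of $R^\Phi$ cancel, and
\[
A^p\#X\le R^{\frac p2-2+O(\epsilon)}\|f\|_p^p .
\]
This contradicts \eqref{counter} and proves Proposition \ref{cone}. \qed

\section{Proofs of Theorem \ref{thm:avr} and Theorem \ref{thm:LS}}\label{Sec:4}

We normalize $\langle\nu\rangle_\alpha=1$. For $\lambda\ge1$, let $U_\lambda$ be $\wa$ composed with a Littlewood--Paley projection to frequencies of size $\sim\lambda$. For $t\in I$ and every $M$, its kernel satisfies the standard bound
\begin{equation}\label{kernel}
|K_\lambda(x,t)|\lesssim\lambda^{3/2}\big(1+\lambda\big||x|-t\big|\big)^{-M}.
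\end{equation}
The low frequency parts of $\wa$ and $\mathcal A$ are bounded from $L^p$ to $L^q(d\nu)$ for $p\le q$, by Schur's test and interpolation. So we only need to estimate the dyadic pieces.

\subsection{Proof of Theorem \ref{thm:LS}}
It suffices to show that
\begin{equation}\label{dyadic}
\|U_\lambda f\|_{L^q(\R^2\times I;\,d\nu)}\lesssim\lambda^{\frac12+\frac1p-\frac\alpha q+\epsilon}\|f\|_p .
\end{equation}
For $(p,q)=(1,\infty)$ and $(\infty,\infty)$ this follows from \eqref{kernel}. By interpolation, only the case $p=q=1+\kappa(\alpha)$ remains.

First let $\alpha\ge1/2$, so that $2\le p\le4$. By a finite decomposition and rotations, we may assume that $\widehat f$ is supported in a ball of radius $\lambda/100$ centered on the positive first axis. Let $u=\zeta(t)U_\lambda f$, where $\zeta$ is a Schwartz function with $|\zeta|\ge1$ on $I$ and $\widehat\zeta$ supported near $0$. The local smoothing theorem \cite{GWZ} gives $\|U_\lambda f\|_{L^p(\R^2\times I)}\lesssim\lambda^\epsilon\|f\|_p$ for $2\le p\le4$. After a dyadic decomposition in $t$ and scaling, it follows that $\|u\|_{L^p(\R^3)}\lesssim\lambda^\epsilon\|f\|_p$.

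We dilate space-time by a factor $\sim\lambda$ and make the linear change of frequency variables $(\xi_1,\xi_2,\xi_3)\mapsto((\xi_3+\xi_1)/2,\,\xi_2,\,\xi_3-\xi_1)$. Then $u$ becomes a function $v$ with $v=S_Rv$ for some $R\sim\lambda$, and $\lambda^\alpha\nu$ becomes a bounded multiple of an $\alpha$-weight $\tilde\nu$. We have
\[
\int|v|^p\,d\tilde\nu\lesssim R^{\frac p2-2+\epsilon}\|v\|_p^p .
\]
For $\alpha\le2$ this is Proposition \ref{cone}. For $\alpha>2$ it holds because $p=4$ and $v$ has bounded frequencies. Undoing the dilation, we obtain
\[
\int|u|^p\,d\nu\lesssim\lambda^{-\alpha}\lambda^{\frac p2-2+\epsilon}\lambda^3\|u\|_p^p\lesssim\lambda^{\frac p2+1-\alpha+O(\epsilon)}\|f\|_p^p,
\]
which is \eqref{dyadic}.

Now let $\alpha<1/2$ and $p=1+2\alpha$. For $0<\delta<1/2$, let $\mathcal A_\delta f(z)$ be the average of $f$ over the $\delta$-neighborhood $C_z$ of the circle with center and radius $z=(x,t)$. By \eqref{kernel}, and interpolation with the trivial $L^1$ and $L^\infty$ bounds, it is enough to prove the restricted weak type estimate
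\begin{equation}\label{rwt}
h^p\nu(F)\lesssim\delta^{\alpha-1}|E|,\qquad F=\{z\in\R^2\times I:\mathcal A_\delta1_E(z)>h\},
\end{equation}
for bounded sets $E$. For $z\in F$, put $g_z=h1_{E\cap C_z}/\mathcal A_\delta1_E(z)$. Then $0\le g_z\le1$ and $\int g_z\sim h\delta$. The elementary bound $|C_z\cap C_{z'}|\lesssim\delta^{3/2}|z-z'|^{-1/2}$ gives
\[
\int_F\langle g_z,g_{z'}\rangle\,d\nu(z')\lesssim\delta\int\min\Big\{h,\frac{\delta^{1/2}}{|z-z'|^{1/2}}\Big\}\,d\nu(z')\lesssim\delta^{1+\alpha}h^{1-2\alpha}.
\]
We apply the Cauchy--Schwarz inequality to $\int_Fg_z\,d\nu(z)$, which is supported in $E$. This yields $(h\delta\nu(F))^2\lesssim|E|\,\nu(F)\,\delta^{1+\alpha}h^{1-2\alpha}$, and \eqref{rwt} follows. \qed

\subsection{Estimates for the circular average}
For $1\le\alpha\le2$ we recall the sharp $L^2$ estimate (Erdo\u{g}an \cite{E}; see also \cite{CHL})
\[
\|U_\lambda f\|_{L^2(\R^2\times I;\,d\nu)}\lesssim\lambda^{1-\frac\alpha4+\epsilon}\|f\|_2 .
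\]
It is stated in those papers for measures on a bounded set, and extends to $\R^2\times I$ by \eqref{kernel}. Interpolating it with \eqref{dyadic} at $p=q=2+\alpha$, we obtain
\begin{equation}\label{diagonal}
\|U_\lambda f\|_{L^p(\R^2\times I;\,d\nu)}\lesssim\lambda^{\frac{4-\alpha}{2p}+\epsilon}\|f\|_p,\qquad2\le p\le2+\alpha .
\end{equation}
By \eqref{nec}, this exponent is sharp as well.

\begin{proof}[Proof of Theorem \ref{thm:avr}]
The case $\alpha>2$ is contained in \cite[Theorem 1.3]{HKL}, so let $1<\alpha\le2$. By the asymptotic expansion of $\widehat\sigma$, a bound $\lambda^\gamma$ for $U_\lambda$ gives a bound $\lambda^{\gamma-1/2}$ for the part of $\mathcal A$ at frequency $\lambda$; see \cite[Section 3.2]{HKL}. We therefore need $\gamma<1/2$.

The set $\mathcal P_2(\alpha)$ is the triangle with vertices
\[
O=(0,0),\qquad V_1=\Big(\frac\alpha{2\alpha+1},\frac1{2\alpha+1}\Big),\qquad V_2=\Big(\frac1{4-\alpha},\frac1{4-\alpha}\Big),
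\]
with the closed sides $[O,V_1]$ and $[V_1,V_2]$ removed. Every $\gamma>1/2$ is allowed at $O$ and $V_1$ by \eqref{dyadic}, and at $V_2$ by \eqref{diagonal}. At the point $W=(\frac1{2+\alpha},\frac1{2+\alpha})$ of the open side $(O,V_2)$, every $\gamma>\frac{4-\alpha}{4+2\alpha}$ is allowed, and this threshold is less than $1/2$. Each point of $\mathcal P_2(\alpha)$ is a convex combination of $O,V_1,V_2,W$ with positive weight on $W$. Interpolation gives $\gamma<1/2$ there, and we can sum over dyadic $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
For a Borel function $t:\R^2\to I$, let $\nu$ be the image of $\mu$ under $x\mapsto(x,t(x))$. Then $\langle\nu\rangle_\alpha\le\langle\mu\rangle_\alpha$. We apply Theorem \ref{thm:avr} and take the supremum over all such functions.
\end{proof}

\end{document}
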